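# New lower and upper bounds for the number of latin bitrades of order 3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $[q]$ be an alphabet of $q$ symbols. A *line* of $[q]^n$ is obtained by fixing all coordinates but one. A *latin bitrade* is a subset of $[q]^n$ that meets every line in 0 or 2 points and induces a bipartite subgraph of the Hamming graph. Let $T(n)$ be the number of nonempty bitrades in $[3]^n$, and $T'(n)$ their number up to isometry. Logarithms are natural unless a base is shown.

### Previous results

Potapov [5] proved $T'(n)\ge e^{\Omega(\sqrt n)}$. Krotov and Potapov [2] proved
$$2^{(2/3-o(1))n}\le T'(n)\le T(n)\le 2^{\alpha^n}\qquad\text{for some }\alpha<2.$$
Their argument gives any $\alpha>127^{1/7}\approx1.998$. They asked whether the growth is exponential or doubly exponential. I know of no later improvement of either bound.

A related quantity is the number $Q(n,q)$ of latin $n$-cubes ($n$-ary quasigroups) of order $q$. For even $q$, it is known that $\log_2Q(n,q)\ge(q/2)^n$ [4]. For $q\ge5$, the best upper bound I know is $\log Q(n,q)=O((q-2)^n)$ [6]. Problem 2 of [6] asks whether $q-2$ can be replaced by $q/2+o(1)$. For frequency $n$-cubes, the known bases are $((q-1)^3-1)^{1/3}$ in general [3] and $25^{1/3}$ for type $(4;2,2)$ [8].

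### New results

**Theorem 1.** There is an absolute constant $c>0$ such that, as $n\to\infty$,
$$2^{\,2^{\,c\,n^{1/12}}}\ \le\ T'(n)\ \le\ T(n)\ \le\ 2^{\,(3/2+o(1))^n}.$$

So the growth is not exponential: it is doubly exponential in a power of $n$. I do not determine whether $\log\log T(n)$ grows linearly in $n$, and the exponent $1/12$ is not optimized.

The upper bound is a special case of a more general theorem. Call a function on $[q]^n$ *balanced* if its sum over every line is zero. Let $\mathcal F_{q,M}(n)$ be the set of balanced functions $f:[q]^n\to\mathbb Z$ with $\|f\|_\infty\le M$.

**Theorem 2.** For fixed $q\ge3$ and $M\ge1$, we have $\log|\mathcal F_{q,M}(n)|\le(q/2+o(1))^n$.

Subtracting a fixed latin or frequency cube from all cubes of the same type injects them into $\mathcal F_{q,q}(n)$. Together with [4], this answers the question of [6] quoted above.

**Corollary 3.** For fixed $q\ge3$, the number of latin $n$-cubes of order $q$, or of frequency $n$-cubes of order $q$ and any given type, is at most $\exp((q/2+o(1))^n)$. For even $q\ge4$,
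$$\lim_{n\to\infty}\tfrac1n\log\log Q(n,q)=\log(q/2).$$

### Tools and credit

The lower bound is elementary. The upper bound uses standard properties of Shannon entropy, John's ellipsoid theorem, and the following three results. Here $C_1$ is an absolute constant, $K\ge1$, and $\dim$ means affine dimension.

**(BSG)** *Balog–Szemerédi–Gowers theorem* [9, §2.5]. If a finite subset $E$ of an abelian group has at least $|E|^2/K$ solutions of $x+y=z$, then some $B\subseteq E$ has $|B|\ge(2K)^{-C_1}|E|$ and $|B+B|\le(2K)^{C_1}|B|$.

**(PFR)** *Weak polynomial Freiman–Ruzsa theorem* [1]. If $B\subset\mathbb Z^D$ is finite and $|B+B|\le K|B|$, then some $B'\subseteq B$ has $|B'|\ge K^{-C_1}|B|$ and $\dim B'\le C_1\log K$.

**(RM)** *Reverse Minkowski theorem* [7, Theorem 1.2]. Suppose every sublattice of a Euclidean lattice of rank at most $r$ has determinant at least 1. Then the lattice has at most $\frac32e^{\pi\tau^2R^2}$ points of norm at most $R$, where $\tau=10(\log r+2)$.

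The idea of summing bitrades of pairwise opposite signs comes from [2]. There the summands are subcubes, which limits their number to $O(n)$. Step 2 of Section 4 is modelled on the "fibring" and "endgame" arguments of [1]. I also recall a bootstrapping argument of A. Cohen for sets in $\mathbb F_2^n$ with $|A+A|\le|A|^{2-\eta}$. It suggested that step, but no result of that work is used. Section 5 draws on the Harder–Narasimhan–Stuhler–Grayson theory of stable lattices (see [7]).

## 2. Bitrades as functions

The following facts are essentially in [2].

**Lemma 4.**

(a) If $f\ne0$ is balanced on $[q]^n$ and $k\le n$, then at least $2^k$ of the slices $f(x,\cdot)$, $x\in[q]^k$, are nonzero.

(b) Any two nonzero real balanced functions on $[3]^n$ have intersecting supports.

(c) $|\mathcal F_{3,1}(n)|=2T(n)+1$.

*Proof.* The $q$ slices of a nonzero balanced function in one direction are balanced and sum to zero. So at least two of them are nonzero. Parts (a) and (b) follow by induction.

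The supports of the functions in $\mathcal F_{3,1}(n)$ are exactly the bitrades, with the signs giving the bipartition. If two such functions $f,g$ have the same support, then $f+g$ and $f-g$ have disjoint supports. By (b), $f=\pm g$. This proves (c). ∎

## 3. The lower bound

We construct exponentially many bitrades of pairwise opposite signs in polynomial dimension.

**Proposition 5.** For every $k\ge1$ there are $n=O(k^{12})$ and nonzero functions $f_u\in\mathcal F_{3,1}(n)$, indexed by $u\in\{0,1\}^k$, such that $f_uf_v\le0$ everywhere whenever $u\ne v$.

### 3.1. Polynomials and signs

Take $[3]=\{0,1,*\}$. Let $p(z_1,\dots,z_n)$ be a real polynomial of degree at most one in each variable. For $x\in[3]^n$, define $\hat p(x)$ by differentiating $p$ in each $z_i$ with $x_i=*$ and substituting $z_i=x_i$ for the other variables.

On every line, $\hat p(0)-\hat p(1)+\hat p(*)=0$. Hence
$$f_p(x)=(-1)^{\#\{i\,:\,x_i=1\}}\,\hat p(x)$$
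is balanced. It is nonzero if $p\neq0$.

Call $p$ *admissible* if $p\ne0$ and $\hat p$ takes values in $\{0,\pm1\}$. Say that a pair $(p,p')$ *has sign* $\epsilon\in\{\pm1\}$ if $\epsilon\,\hat p\,\hat p'\ge0$ everywhere.

For polynomials in disjoint blocks of variables, the transform of the product is the product of the transforms. Such products therefore preserve admissibility, and the signs of pairs multiply over blocks.

A *formula* is a polynomial built from variables by the operation $G\mapsto1-G$ and by multiplying formulas that have no variable in common.

**Lemma 6.** For every formula $G$ and every set $I$ of its variables, there is a sign $\epsilon_I$ such that $\epsilon_I\partial_IG\in\{0,1\}$ at all Boolean points. Moreover $\epsilon_\varnothing=1$. In particular, formulas are admissible.

*Proof.* The claim holds for a single variable. Passing to $1-G$ keeps the values Boolean and reverses $\epsilon_I$ for $I\ne\varnothing$. A derivative of a product is the product of the corresponding derivatives of the factors. The same induction shows that formulas are nonconstant. ∎

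Consider the three intervals
$$\mathsf N=(-\infty,0),\qquad \mathsf S=(0,1),\qquad \mathsf L=(1,\infty).$$
A *box* is a product $R=R_1\times\dots\times R_n$ of such intervals. Associate with it the admissible polynomial
$$c_R=\prod_{R_i=\mathsf N}(1-z_i)\prod_{R_i=\mathsf L}z_i .$$

**Lemma 7.**

(a) Every pair $(c_R,c_{R'})$ has a sign.

(b) If $\epsilon p\ge0$ on the box $R$, then $(p,c_R)$ has sign $\epsilon$.

*Proof.* In one variable, the transforms of $c_{\mathsf N},c_{\mathsf S},c_{\mathsf L}$ at $(0,1,*)$ are
$$(1,0,-1),\qquad(1,1,0),\qquad(0,1,1).$$
The pointwise product of any two of these is everywhere nonnegative or everywhere nonpositive. This gives (a).

For (b), let $\ell$ be an affine function of one variable. If $\ell\ge0$ on $\mathsf N$, then $\ell(0)\ge0$ and $-\ell'\ge0$. If $\ell\ge0$ on $\mathsf S$, then $\ell(0)\ge0$ and $\ell(1)\ge0$. If $\ell\ge0$ on $\mathsf L$, then $\ell(1)\ge0$ and $\ell'\ge0$. This is (b) for $n=1$. Applying it to one variable at a time proves the general case. ∎

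### 3.2. Computing with intervals

Fix $b_0=10^5$. A *program* on bit strings $d$ consists of a formula $G(z_1,\dots,z_s)$ and, for each $i\le s$:

- a set $J_i$ of at most $b_0$ bit positions;
- a map $\lambda_i:\{0,1\}^{J_i}\to\{\mathsf N,\mathsf S,\mathsf L\}$.

Its *size* is $s$. It *computes* a function $\phi$ with values in $\{\mathsf N,\mathsf S,\mathsf L\}$ if, for every $d$, the formula $G$ maps the box $\prod_i\lambda_i(d|_{J_i})$ into the interval $\phi(d)$.

Programs can be combined by the operations on formulas. **Each occurrence of a program receives fresh variables**, so sizes add. We use these rules:

- $1-\mathsf S=\mathsf S$, $\ 1-\mathsf N=\mathsf L$, and $1-\mathsf L=\mathsf N$.
- A product lies in $\mathsf S$ if all its factors do, and in $\mathsf L$ if all its factors do.
- A product lies in $\mathsf N$ if one factor does and the others are positive.

A set of positions is *hit* if $d$ has a 1 in it. For disjoint sets $A,B$ of positions, define
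$$W(A;B)=\begin{cases}\mathsf L&\text{if $A$ is hit},\\ \mathsf N&\text{if $B$ is hit and $A$ is not},\\ \mathsf S&\text{if neither is hit.}\end{cases}$$

**Lemma 8.** Let $|A|=x\ge1$ and $|B|=y$, with $x/4\le y\le x$. Then $W(A;B)$ is computed by a program of size at most $(4x+3y)^{11}$.

*Proof.* We use induction on $\mu=4x+3y$. If $\mu\le b_0$, a single variable suffices.

Let $\mu>b_0$. Add dummy positions, whose bits are always 0, to round the sizes of $A$ and $B$ up to multiples of 6. Call the new sizes $\bar x\ge\bar y$, and put $h=(\bar x+2\bar y)/6$. Then $\bar x/6\le h\le\bar x/2$.

Split $A$ into halves $A_1,A_2$, and put
$$X_1=1-W(A_1;A_2),\qquad X_2=W(A_1;A_2).$$
If $A$ is not hit, both equal $\mathsf S$. If $A$ is hit, one equals $\mathsf N$ and the other equals $\mathsf L$. Also, $X_j=\mathsf N$ implies that $A_j$ is hit.

For each $j\in\{1,2\}$, partition $A_{3-j}\cup B$ into sets $H_1,H_2,H_3$ of size $h$, with $H_1\subseteq A_{3-j}$. Put
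$$Y_j=W(A_j\cup H_1;H_2)\cdot W(A_j\cup H_2;H_3)\cdot W(A_j\cup H_3;H_1).$$
There are three possibilities.

- If neither $A$ nor $B$ is hit, all factors are $\mathsf S$, so $Y_j=\mathsf S$.
- If $A_j$ is hit, or all three $H_i$ are hit, all factors are $\mathsf L$, so $Y_j=\mathsf L$.
- Otherwise there is exactly one $i$ modulo 3 such that $H_{i+1}$ is hit and $H_i$ is not. Exactly one factor is $\mathsf N$, so $Y_j=\mathsf N$.

Since $H_1\subseteq A$, the third possibility applies whenever $B$ is hit and $A$ is not.

Now put $Z_j=1-Y_j\,(1-X_jY_j)$. The table lists all cases.

| Input | $X_j$ | $Y_j$ | $1-X_jY_j$ | $Z_j$ |
|---|---|---|---|---|
| neither set hit | $\mathsf S$ | $\mathsf S$ | $\mathsf S$ | $\mathsf S$ |
| only $B$ hit | $\mathsf S$ | $\mathsf N$ | $\mathsf L$ | $\mathsf L$ |
| $A$ hit | $\mathsf N$ | $\mathsf L$ | $\mathsf L$ | $\mathsf N$ |
| $A$ hit | $\mathsf L$ | $\mathsf L$ | $\mathsf N$ | $\mathsf L$ |
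| $A$ hit | $\mathsf L$ | $\mathsf N$ | $\mathsf L$ | $\mathsf L$ |

When $A$ is hit, $Z_j=X_j$, so exactly one $Z_j$ equals $\mathsf N$. Thus $1-Z_1Z_2$ computes $W(A;B)$ in every case.

The construction uses twelve programs with set sizes $(\bar x/2+h,\,h)$ and two with set sizes $(\bar x/2,\,\bar x/2)$. Both pairs satisfy the hypothesis of the lemma. Since $y\ge x/4$, their values of $\mu$ satisfy, respectively,
$$\tfrac{19}6\bar x+\tfrac73\bar y\le\tfrac{15}{19}\mu+28\le0.79\mu,\qquad \tfrac72\bar x\le\tfrac{14}{19}\mu+18\le0.74\mu .$$
Finally, $12\cdot0.79^{11}+2\cdot0.74^{11}<12\cdot0.075+2\cdot0.037<1$. ∎

### 3.3. Proof of Proposition 5

Fix $t\in\{1,\dots,k\}$. Pad the sets $\{1,\dots,t-1\}$ and $\{t\}$ to size $k$ with dummy positions. Lemma 8 then gives a program $(G,(J_i),(\lambda_i))$ on $k$ bits, of size $s\le(7k)^{11}$, that computes $W(\{1,\dots,t-1\};\{t\})$.

Introduce variables $z=(z_{i,a})$, where $i\le s$ and $a\in\{0,1\}^{J_i}$, and a second copy $z'$ of them. For $u\in\{0,1\}^k$, put
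$$g_u(z)=G\big(z_{1,u|_{J_1}},\dots,z_{s,u|_{J_s}}\big).$$
Let $R_u$ be the box in which $z_{i,a}$ ranges over $\lambda_i(a\oplus u|_{J_i})$, where $\oplus$ is addition modulo 2. Define the admissible polynomial
$$p_u^t(z,z')=\begin{cases}g_u(z)&\text{if }u_t=1,\\ c_{R_u}(z)\,c_{R_u}(z')&\text{if }u_t=0.\end{cases}$$

We claim that $(p_u^t,p_v^t)$ has sign $-1$ if $t$ is the first position where $u$ and $v$ differ, and sign $+1$ otherwise.

*Case $u_t=v_t=0$.* By Lemma 7(a), the two blocks $z$ and $z'$ contribute the same sign. Their product is $+1$.

*Case $u_t=v_t=1$.* If both transforms are nonzero at a point, then every differentiated variable occurs in both $g_u$ and $g_v$. Both values are then values of the same derivative $\partial_IG$ at Boolean points. By Lemma 6, their product is positive.

*Case $u_t=1$, $v_t=0$.* On the box $R_v$, the $i$th argument of $G$ in $g_u$ ranges over $\lambda_i((u\oplus v)|_{J_i})$. So on $R_v\times R_v$, the polynomial $p_u^t$ takes values in $\mathsf N$ if $u$ and $v$ agree before position $t$, and in $\mathsf L$ otherwise. Lemma 7(b) gives the claim.

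Now use disjoint variables for different $t$, and set $p_u=\prod_{t=1}^kp_u^t$. These polynomials are admissible, and in total they use at most $2^{b_0+1}k(7k)^{11}$ variables. For $u\ne v$, exactly one block has sign $-1$. Take $f_u=f_{p_u}$. ∎

### 3.4. Proof of the lower bound in Theorem 1

We may add unused variables. So for large $n$, Proposition 5 gives nonzero functions $f_1,\dots,f_m\in\mathcal F_{3,1}(n)$ with pairwise nonpositive products, where $m\ge2^{c'n^{1/12}}$ and $c'>0$ is absolute.

At each point, at most one $f_i$ equals $1$ and at most one equals $-1$. Hence every subset sum belongs to $\mathcal F_{3,1}(n)$.

The subset sums of $f_1,\dots,f_{m-1}$ are distinct. Otherwise there are disjoint $I,J\subseteq\{1,\dots,m-1\}$, with $I\ne\varnothing$, such that
$$g:=\sum_{i\in I}f_i=\sum_{j\in J}f_j.$$
Then $g^2=\sum_{i\in I,\,j\in J}f_if_j\le0$, so $g=0$. The nonpositive functions $f_if_m$, $i\in I$, therefore sum to zero, so each of them vanishes. This contradicts Lemma 4(b).

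Thus $2T(n)+1\ge2^{m-1}$. The isometry group has order $6^nn!=2^{o(m)}$, so the bound on $T'(n)$ follows for any $c<c'$. ∎

## 4. An inverse theorem for zero-sum tuples

An element of $\mathcal F_{q,M}(n+1)$ is exactly a zero-sum $q$-tuple of elements of $\mathcal F_{q,M}(n)$. We show that a set $A$ with substantially more than $|A|^{q/2}$ zero-sum $q$-tuples has additive structure. Write $tA$ for the $t$-fold sumset of $A$.

**Theorem 9.** For every $q\ge3$ and $\varepsilon,\delta>0$, there is an integer $\nu$ with the following property. Let $A$ be a finite subset of an abelian group, with $0\in A=-A$ and $\log|A|\ge\nu^2$. Suppose that $a_1+\dots+a_q=0$ has at least $|A|^{q/2+\varepsilon}$ solutions in $A$. Then some $B\subseteq\nu A$ satisfies
$$|B|\ge|A|^{1/\nu}\qquad\text{and}\qquad|B+B|\le|B|^{1+\delta}.$$

*Proof.* Suppose there is a counterexample $A=A_\nu$ for every $\nu$, and put $h=\log|A|$. Asymptotic notation refers to $\nu\to\infty$.

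Call $\rho\in(0,1]$ *valid* if there is a constant $C\ge0$ such that, for each fixed $t$,
$$H(X+Y)\ge\rho\,\big(H(X)+H(Y)\big)-C\,I(X;Y)-o(h)\tag{1}$$
uniformly over all jointly distributed $tA$-valued random variables $X,Y$. By averaging, (1) then also holds with all terms conditioned on another random variable. Any positive number smaller than a valid number is valid.

### Step 1. Some $\rho>1/2$ is valid

Choose $\eta\in(0,1)$ sufficiently small in terms of $\delta$, and fix $t$. Suppose a set $E\subseteq2tA$ with $|E|\ge|A|^{2/\nu}$ has at least $|E|^{2-\eta}$ solutions of $x+y=z$. For large $\nu$, (BSG) then gives a set $B$ as in the theorem, which is impossible. Hence every $E\subseteq2tA$ has at most $|E|^{2-\eta}e^{o(h)}$ solutions.

Put $\rho=1/(2-\eta)$. Let $R\ge1$ be the number of solutions in $E_1\times E_2\times E_3$, where $E_j\subseteq2tA$. Applying the previous bound to the union gives $\rho\log R\le\max_j\log|E_j|+o(h)$. Also, $R$ is at most the product of the two smallest sizes. Therefore
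$$(1+\rho)\log R\le\sum_j\log|E_j|+o(h).\tag{2}$$

Let $(V_1,V_2,V_3)=(X,Y,X+Y)$, and let $p_j$ be the probability mass function of $V_j$. Put $\ell_j=\lceil-\log p_j(V_j)\rceil$. Then $\mathbb E\ell_j\le H(V_j)+1$, and given $\ell_j$, the variable $V_j$ lies in a set of size at most $e^{\ell_j}$. Since $\ell_j$ is a nonnegative integer,
$$H(\ell_j)\le1+\log(1+\mathbb E\ell_j)=o(h).$$
Conditioning on $(\ell_1,\ell_2,\ell_3)$ and averaging (2) gives
$$(1+\rho)H(X,Y)\le H(X)+H(Y)+H(X+Y)+o(h).$$
This is (1) with $C=1+\rho$.

### Step 2. Every $\rho<1$ is valid

Let $\rho_*>1/2$ be the supremum of the valid numbers, and suppose $\rho_*<1$. Since $4\rho_*(1-\rho_*)<1$, we can fix a valid $\rho_0>1/2$, with constant $C_0$, such that
$$4\rho_*(1-\rho_0)<1.$$
Let $\rho\in[\rho_0,\rho_*]$ be valid. We show that $\rho+\gamma$ is valid for some $\gamma>0$ independent of $\rho$. This contradicts the definition of $\rho_*$.

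Given $X,Y$, put
$$x=H(X)+H(Y),\qquad z=H(X+Y),\qquad i=I(X;Y),\qquad\Delta=z-\rho x.$$
The symbols $\lesssim,\gtrsim,\approx$ allow an error $O(i)+o(h)$. The constant in $O(i)$ may depend on $\rho$ and $\rho_0$, but not on $t$.

Take $X_1$ distributed as $X$. Given $X_1$, sample $Y_1,Y_2$ independently from the conditional law of $Y$. Then take $X_2$ to be a conditionally independent copy of $X_1$ given $(Y_1,Y_2)$. Each pair $(X_a,Y_b)$ has the law of $(X,Y)$, and
$$H(X_1,X_2,Y_1,Y_2)=2H(X_1,Y_1,Y_2)-H(Y_1,Y_2)\ge2x-4i.\tag{3}$$
In particular, two disjoint subcollections of these four variables have mutual information at most $4i$. Define
$$U=X_1+Y_1,\qquad V=X_1+Y_2,\qquad S=X_1+X_2+Y_1+Y_2,\qquad w=2z-H(S).$$
Both $S-U=X_2+Y_2$ and $S-V=X_2+Y_1$ have entropy $z$, so $H(U\mid S)\approx H(V\mid S)\approx w$.

Applying (1) to $(U,S-U)$ gives
$$w\lesssim2(1-\rho)z.\tag{4}$$

Next condition on $(U,S)$, or equivalently on $(X_1+Y_1,\,X_2+Y_2)$. Each of $X_1$ and $Y_2$ then has conditional entropy $\approx x-z$. Their conditional mutual information is at most $I(X_1,Y_1;X_2,Y_2)\le4i$. So (1) gives
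$$w\gtrsim H(V\mid U,S)\gtrsim2\rho(x-z).\tag{5}$$
From (4) and (5),
$$I(U;V\mid S)\lesssim2\Delta\qquad\text{and}\qquad H(S)\lesssim2\rho z+2\Delta.\tag{6}$$
Applying (1) to $(X_1+X_2,\,Y_1+Y_2)$ and using (6), we get
$$H(X_1+X_2)+H(Y_1+Y_2)\lesssim2z+2\Delta/\rho.\tag{7}$$

Now apply (1), with parameters $(\rho_0,C_0)$, to $(U,\pm V)$ conditioned on $S$. For either sign,
$$\begin{aligned}H(U\mid U\pm V,S)&=H(U,V\mid S)-H(U\pm V\mid S)\\&\lesssim2(1-\rho_0)w+C_0I(U;V\mid S)\\&\lesssim4(1-\rho_0)(1-\rho)z+2C_0\Delta.\end{aligned}\tag{8}$$

On the other hand, $U-V=Y_1-Y_2$ and $U+V=S+X_1-X_2$. By (3),
$$H(U\mid U-V,S)\ge H(X_1\mid X_1+X_2,Y_1,Y_2)\gtrsim2H(X)-H(X_1+X_2),$$
$$H(U\mid U+V,S)\ge H(Y_1\mid Y_1+Y_2,X_1,X_2)\gtrsim2H(Y)-H(Y_1+Y_2).$$
Adding these and using (7) and (8) gives
$$2x-2z-2\Delta/\rho\lesssim8(1-\rho_0)(1-\rho)z+4C_0\Delta.$$
Substitute $z=\rho x+\Delta$:
$$2(1-\rho)\big(1-4\rho(1-\rho_0)\big)x\lesssim\big(2+2/\rho+8(1-\rho_0)(1-\rho)+4C_0\big)\Delta.$$
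The coefficient of $\Delta$ lies between $2$ and $8+4C_0$. Hence $\Delta\gtrsim\gamma x$, where
$$\gamma=\frac{2(1-\rho_*)\big(1-4\rho_*(1-\rho_0)\big)}{8+4C_0}>0.$$
So $\rho+\gamma$ is valid, as required.

### Step 3. Nearly independent tuples with a fixed sum

A *configuration of length $t$* consists of $A$-valued random variables $X_1,\dots,X_t$ and a finitely valued random variable $Z$ that determines $X_1+\dots+X_t$. Its parameters are
$$a=\frac1t\sum_jH(X_j\mid Z),\qquad m=\frac1tH(X_1,\dots,X_t\mid Z),\qquad\kappa=a-m\ge0,\qquad b=2m-a.$$
Fix $\theta\le\min\{1/8,\ \varepsilon/(2q)\}$ with $1/\theta$ a positive integer, and put $\sigma=1-\theta^2/32$.

**Claim.** From any configuration of length $t$, one can obtain a configuration of length at most $32t/\theta$ whose parameters satisfy
$$\kappa'\le\sigma\kappa\qquad\text{and}\qquad b'-4\theta\kappa'\ge b-4\theta\kappa.$$

*Proof of the claim.* First concatenate $16/\theta$ independent copies of the configuration. This preserves all four parameters. Write $t$ for the new length. Then $t$ is even, and $l_0=\theta t/8$ is an integer with $2\le l_0<t/2$.

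Let $g(j)$ be the average of $H(X_J\mid Z)$ over all $j$-element sets $J$ of indices. Since conditioning reduces entropy, $g$ is concave. Also $g(0)=0$, $g(1)=a$ and $g(t)=tm$.

Keep a uniformly random set of $l$ of the variables. Add to $Z$ both the choice of this set and the values of the other variables. The resulting configuration has parameters
$$m_l=\frac{g(t)-g(t-l)}l\le m,\qquad a_l=g(t-l+1)-g(t-l)=lm_l-(l-1)m_{l-1},$$
with $\kappa_l=a_l-m_l$ and $b_l=2m_l-a_l$. Put $\beta=b-\theta\kappa$, so that $m-\beta=(1+\theta)\kappa$.

*Case 1: $b_l\ge\beta$ for some $l$ with $l_0<l\le t/2$.* By concavity, $g(t-l)\ge(t-l)a_l$. Thus $tm\ge tm_l+(t-l)\kappa_l$, and so
$$m\ge m_l+\tfrac12\kappa_l=b_l+\tfrac32\kappa_l.$$
It follows that $\kappa_l\le\frac23(1+\theta)\kappa\le\frac34\kappa$. Hence $b_l-4\theta\kappa_l\ge b-4\theta\kappa$, and this configuration works.

*Case 2: $b_l<\beta$ for all such $l$.* We have the identity
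$$b_l-\beta=(l-1)(m_{l-1}-\beta)-(l-2)(m_l-\beta).$$
It shows that $(m_l-\beta)/(l-1)$ increases for $l_0\le l\le t/2$. Therefore
$$m_{l_0}-\beta\le\frac{l_0-1}{t/2-1}(1+\theta)\kappa\le\frac{\theta\kappa}2.$$
Equivalently, $m_{l_0}+a\le2m-\theta\kappa/2$.

Choose a uniformly random $l_0$-element set $J$. Let $X'$ be a conditionally independent copy of $X=(X_1,\dots,X_t)$ given $(Z,J,X_J)$. The variables $X_j$ and $-X_j'$, for $j\notin J$, sum to zero. With side information $(Z,J)$, they form a configuration of length $2(t-l_0)$ with $a'=a$. Its joint conditional entropy is at least
$$\begin{aligned}H(X_{J^c}\mid Z,J)+H(X'_{J^c}\mid X,Z,J)&=g(t-l_0)+g(t)-g(l_0)\\&\ge2tm-l_0(m_{l_0}+a)\\&\ge2(t-l_0)m+l_0\theta\kappa/2.\end{aligned}$$
So $m'\ge m+\theta^2\kappa/32$. This gives $\kappa'\le\sigma\kappa$ and $b'\ge b$, which proves the claim.

### Step 4. The contradiction

Start with a uniformly random solution of $a_1+\dots+a_q=0$ and a constant $Z$. This configuration has $a\le h$ and $m\ge(1/2+\varepsilon/q)h$. Hence $\kappa\le h/2$ and $b-4\theta\kappa\ge\varepsilon h/q$.

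Apply the claim $j$ times. Since $a\ge b$, the resulting configuration satisfies
$$t\le q(32/\theta)^j,\qquad\kappa\le\sigma^jh,\qquad a\ge\varepsilon h/q.$$

By Step 2, there is a valid $\rho<1$ with $\omega:=\rho^{\log_2(32/\theta)}>\sigma$. Let $C$ be its constant. Add up $X_1,\dots,X_t$ along a binary tree of depth $\lceil\log_2t\rceil$, applying (1) conditioned on $Z$ at each internal node.

At a node, the mutual information between the two partial sums is at most that between the two corresponding subtuples. Over all nodes, the latter quantities sum to $t\kappa$. Thus, for fixed $j$,
$$0=H(X_1+\dots+X_t\mid Z)\ge\rho^{\lceil\log_2t\rceil}\,ta-Ct\kappa-o(h).$$
Divide by $th$ and let $\nu\to\infty$. This gives
$$\rho^{1+\log_2q}\,\omega^j\,\varepsilon/q\le C\sigma^j$$
for every $j$. Since $\omega>\sigma$, this fails for large $j$. ∎

Take $\delta=1/(2C_1)$ in Theorem 9 and apply (PFR). The resulting subset $B'$ satisfies $|B'|\ge|B|^{1/2}$ and $\dim B'\le\frac12\log|B|$. We obtain the following.

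**Corollary 10.** For every $q\ge3$ and $\varepsilon>0$, there is an integer $\nu$ such that, if $A\subset\mathbb Z^D$ satisfies the hypotheses of Theorem 9, then some $B\subseteq\nu A$ has
$$\log|B|\ge\frac{\log|A|}{2\nu}\qquad\text{and}\qquad\dim B\le\log|B|.$$

## 5. Low-dimensional families of balanced functions are small

**Proposition 11.** Fix $q\ge3$, $M\ge1$ and $\varepsilon>0$. For large $n$, every $B\subseteq\mathcal F_{q,M}(n)$ with $\dim B\le\log|B|$ satisfies $\log|B|\le(q/2+\varepsilon)^n$.

For a Euclidean lattice $N$, let $\det N$ be its covolume in its span, with $\det\{0\}=1$. Put $d(N)=\log\det N$. A sublattice $K\subseteq N$ is *primitive* if $K=N\cap\operatorname{span}K$. In that case we identify $N/K$ with the projection of $N$ orthogonal to $K$, and $d(N)=d(K)+d(N/K)$.

Let $K,K'$ be primitive in $N$. Let $P,P',P''$ be the orthogonal projections onto the spans of $K$, $K'$ and $K\cap K'$. Then
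$$d(K+K')+d(K\cap K')\le d(K)+d(K')-\tfrac12\|PP'-P''\|_{\rm HS}^2,\tag{9}$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. To see this, project orthogonally to $K\cap K'$. The determinant of the sum of the two images is the product of their determinants times $\prod_i\sin\vartheta_i$, where the $\vartheta_i$ are the principal angles between them. Now use $\log\sin\vartheta\le-\frac12\cos^2\vartheta$ and $\sum_i\cos^2\vartheta_i=\|PP'-P''\|_{\rm HS}^2$.

For $p>0$ and a Euclidean lattice $\Lambda$, define
$$\Psi_p(\Lambda)=\max_{0\ne N\subseteq\Lambda}\ \operatorname{rk}N\cdot(\det N)^{-p/\operatorname{rk}N},\qquad\Psi_p(\{0\})=0.$$
The maximum exists because only finitely many sublattices have determinant below a given bound.

**Lemma 12.** Let $1\le D\le m$, and let $p$ be sufficiently large in terms of $m$. Let $\pi_j:\Lambda\to\Lambda_j$, for $1\le j\le m$, be homomorphisms of Euclidean lattices that do not increase norms. Suppose every nonzero $v\in\Lambda$ has $\pi_jv\ne0$ for at least $D$ indices $j$. Then
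$$\sum_{j=1}^m\Psi_p(\Lambda_j)\ge\frac D3\,\Psi_p(\Lambda).$$

*Proof.* Assume $\Lambda\ne\{0\}$. Let $N$, of rank $r$, attain $\Psi_p(\Lambda)$. Scale all the norms by a common factor so that $d(N)=0$. Then $\Psi_p(\Lambda)=r$. By maximality, a sublattice $K\subseteq N$ of rank $k\ge1$ has $d(K)\ge-\frac kp\log\frac rk$. Hence, for every $K\subseteq N$,
$$d(K)\ge-(r-\operatorname{rk}K)/p.\tag{10}$$

Put $K_j=N\cap\ker\pi_j$ and $r_j=r-\operatorname{rk}K_j$. We have $\det(\pi_jN)\le\det(N/K_j)=e^{-d(K_j)}$. So, when $r_j>0$,
$$\Psi_p(\Lambda_j)\ge r_j\exp\big(p\,d(K_j)/r_j\big).$$
Using (10) and $e^y\ge y$, we get
$$\Psi_p(\Lambda_j)\ge\max\{r_j/e,\ p\,d(K_j)\}.\tag{11}$$
This also holds when $r_j=0$.

If $d(K_j)\ge mr/p$ for some $j$, then (11) finishes the proof. So assume that $d(K_j)<mr/p$ for all $j$.

For $J\subseteq\{1,\dots,m\}$, put $K_J=\bigcap_{j\in J}K_j$, with $K_\varnothing=N$. Let $P_J$ be the orthogonal projection of $\operatorname{span}N$ onto $\operatorname{span}K_J$, and write $P_j=P_{\{j\}}$. By (9), (10) and induction on $|J|$, we have $d(K_J)=O_m(r/p)$. Applying (9) and (10) again gives
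$$\|P_JP_j-P_{J\cup\{j\}}\|_{\rm HS}^2=O_m(r/p).$$
Write $F\simeq F'$ if $\|F-F'\|_{\rm HS}=O_m(\sqrt{r/p})$. Then any product of at most $2m$ of the $P_j$ is $\simeq P_J$, where $J$ is the set of indices that occur. Also, $F\simeq F'$ implies $|\operatorname{tr}F-\operatorname{tr}F'|=O_m(r/\sqrt p)$.

For $S\subseteq\{1,\dots,m\}$, put $E_S=Q_1\cdots Q_m$, where $Q_j=\mathrm{Id}-P_j$ if $j\in S$ and $Q_j=P_j$ otherwise. We have the exact identities
$$\sum_SE_S=\mathrm{Id},\qquad\sum_{S\ni j}E_S=\mathrm{Id}-P_j.$$

Expanding the products gives $E_S^{\mathsf T}E_S\simeq E_S$, because this is an identity for commuting projections. Therefore $\operatorname{tr}E_S\ge-O_m(r/\sqrt p)$. If $|S|<D$, then $K_{S^c}=\{0\}$ by hypothesis, and expanding gives $E_S\simeq0$. Consequently,
$$\sum_jr_j=\sum_S|S|\operatorname{tr}E_S=Dr+\sum_S(|S|-D)\operatorname{tr}E_S\ge Dr-O_m(r/\sqrt p).$$
For large $p$, this is at least $eDr/3$. Now (11) completes the proof. ∎

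**Lemma 13.** For all $q\ge3$ and $k\ge1$, there is $p$ with the following property. Let $\Lambda$ be a group of integer-valued balanced functions on $[q]^n$. Give its real span any Euclidean norm satisfying $\|f\|_\infty\le\|f\|$. Then
$$\Psi_p(\Lambda)\le3q^k\,(3^{1/k}q/2)^n.$$

*Proof.* Choose $p$ so that Lemma 12 holds for all $m\le q^k$.

If $n<k$, apply that lemma with $D=1$ to the $q^n$ evaluation maps $\Lambda\to\mathbb Z$. Since $\Psi_p(\mathbb Z)=1$, we get $\Psi_p(\Lambda)\le3q^k$.

If $n\ge k$, use the $q^k$ maps $f\mapsto f(x,\cdot)$, $x\in[q]^k$. Give each image $\Lambda_x$ the quotient norm, which still dominates the supremum norm. By Lemma 4(a), we may take $D=2^k$. Hence
$$\Psi_p(\Lambda)\le3(q/2)^k\max_x\Psi_p(\Lambda_x),$$
and induction on $n$ finishes the proof. ∎

*Proof of Proposition 11.* Fix $k$ with $3^{1/k}q/2<q/2+\varepsilon$, and take $p$ from Lemma 13. Assume $|B|\ge2$. Translate $B$ so that it contains 0. Its elements now have supremum norm at most $2M$.

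Let $\Lambda$ be the lattice of integer points in the span of $B$. Its rank $r$ satisfies $r\le\log|B|$ and $r\le q^n$. By John's theorem, the span has a Euclidean norm with
$$\|f\|_\infty\le\|f\|\le\sqrt r\,\|f\|_\infty.$$

Put $\tau=10(\log r+2)$ and $u=\sqrt{8\pi}\,\tau M$, so that $u=O(n)$. Choose a sublattice $N\subseteq\Lambda$, possibly zero, that minimizes $u^{-\operatorname{rk}N}\det N$. By minimality, $N$ is primitive and $\det N\le u^{\operatorname{rk}N}$. For the same reason, every rank-$j$ sublattice of $\Lambda/N$ has determinant at least $u^j$.

Apply (RM) to $u^{-1}(\Lambda/N)$. The elements of $B$ have norm at most $2M\sqrt r$, so the number of cosets of $N$ that meet $B$ is at most
$$\tfrac32\exp(4\pi\tau^2M^2r/u^2)=\tfrac32e^{r/2}\le\tfrac32|B|^{1/2}.$$
Some $\operatorname{rk}N$ coordinates distinguish the points of $N$. So each coset contains at most $(4M+1)^{\operatorname{rk}N}$ elements of $B$. Thus
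$$\log|B|\le1+2\operatorname{rk}N\cdot\log(4M+1).$$
Finally, $\det N\le u^{\operatorname{rk}N}$ and Lemma 13 give
$$\operatorname{rk}N\le u^p\,\Psi_p(\Lambda)=O\big(n^p(3^{1/k}q/2)^n\big).$$
This proves the proposition. ∎

## 6. Proof of the upper bounds

Fix $\varepsilon>0$ and put $\beta=q/2+\varepsilon$. Write $A_n=\mathcal F_{q,M}(n)$ and $h_n=\log|A_n|$. The set $A_n$ is symmetric and contains 0. Moreover, $|A_{n+1}|$ is the number of zero-sum $q$-tuples in $A_n$. In particular, $h_{n+1}\le qh_n$.

Suppose that $n$ is large, $h_n\ge\beta^n$, and $h_{n+1}\ge\beta h_n$. By Corollary 10, with $\nu$ depending only on $q$ and $\varepsilon$, there is a set $B\subseteq\nu A_n\subseteq\mathcal F_{q,\nu M}(n)$ with
$$\dim B\le\log|B|\qquad\text{and}\qquad\log|B|\ge\beta^n/(2\nu).$$
This contradicts Proposition 11, applied with $\nu M$ and $\varepsilon/2$.

So for every large $n$, either $h_n<\beta^n$ or $h_{n+1}<\beta h_n$. In both cases,
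$$\frac{h_{n+1}}{\beta^{n+1}}\le\max\Big\{\frac q\beta,\ \frac{h_n}{\beta^n}\Big\}.$$
Hence $h_n=O(\beta^n)$. Since $\varepsilon$ was arbitrary, Theorem 2 follows.

Taking $q=3$ and $M=1$, and using Lemma 4(c), gives the upper bound in Theorem 1. ∎
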